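\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\INT}{\textup{int}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A nonlinear L\'evy--Khintchine theorem]{Duality characterizes entropy solutions:\\ a nonlinear L\'evy--Khintchine theorem}
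\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibaud, Endal and Jakobsen proved that the entropy solution semigroup $T_t$ of
$\partial_t u+\diver F(u)=\diver(A(u)Du)$ satisfies
\[
\int|T_tu-T_tv|\varphi_0\dd x\le\int|u-v|\,G_t\varphi_0\dd x
\]
for a dual semigroup $G_t$. We prove the converse, without starting from an equation. Let $T_t$ be any local $L^1$ contraction semigroup on $L^\infty(\R^d;[0,1])$ that commutes with translations and fixes constants. If it has a dual semigroup, or just one integrable weight, then it is the entropy solution semigroup of such an equation, for unique bounded measurable $F'$ and $A\ge0$. This is the local case of a nonlinear L\'evy--Khintchine theorem. When locality is relaxed to first order additivity on data with disjoint supports, the semigroups with a weight are in bijection with an explicit class of families of L\'evy operators, one operator for each level of the solution. In particular, contraction and finite speed of propagation characterize Kruzhkov's semigroups. We also show that the resulting equations are well-posed, and that their monotone approximations converge as soon as they are consistent in the sense of distributions.
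\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy solutions are usually introduced one equation at a time. One writes down a PDE, finds inequalities that select one of its weak solutions, and proves that the selected solutions form an $L^1$ contraction semigroup. This was done for conservation laws in \cite{Kru70}, for degenerate diffusions in \cite{Car99,ChPe03}, and for nonlocal diffusions in \cite{Ali07,CiJa11,KaUl11,EnJa14}. Two neighbouring theories can also be run in the opposite direction. The L\'evy--Khintchine theorem lists all linear translation invariant Markov semigroups \cite{Sat99}. The theorem of Alvarez, Guichard, Lions and Morel shows that local, regular, monotone semigroups on continuous functions consist of viscosity solutions of a second order PDE \cite{AGLM93,Bit01}. In both cases the equation is a conclusion.

In this paper we prove a theorem of this kind for entropy solutions. The property that singles them out turns out to be the nonlinear duality discovered by Alibaud, Endal and Jakobsen \cite{AEJ}.

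\medskip

Let us recall this duality. Consider the anisotropic degenerate parabolic equation
\begin{equation}\label{E}
\partial_tu+\diver F(u)=\diver(A(u)Du),\qquad x\in\R^d,\ t>0,
\end{equation}
for solutions with values in a compact interval, normalized to be $[0,1]$. Here
\begin{equation}\label{H1}\tag{H1}
F\text{ is Lipschitz, and $A$ is bounded, measurable, symmetric and nonnegative.}
\end{equation}
It is shown in \cite{AEJ} that the entropy solution semigroup $T_t$ of \eqref{E} satisfies
\begin{equation}\label{star}
\int|T_tu-T_tv|\varphi_0\dd x\le\int|u-v|\,G_t\varphi_0\dd x\qquad\text{for all }u,v\text{ and }\varphi_0\ge0,
\end{equation}
and that the best semigroup $G_t$ is generated by a Hamilton--Jacobi--Bellman equation
\begin{equation}\label{HJB}
\partial_t\varphi=\sup\nolimits_{\xi}\left\{b(\xi)\cdot D\varphi+\tr(a(\xi)D^2\varphi)\right\},
\end{equation}
namely the one with $(b,a)=(F',A)$. At the end of \cite[Section 3.3]{AEJ} the authors raise the possibility of defining duals in this way for more general nonlinear semigroups, whose equations are not known in advance, and they examine the linear case. This leads to the question of which nonlinear semigroups have a dual.

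We consider $L^1$ contraction semigroups that commute with translations and fix constants. For local ones the answer is complete (Theorem \ref{thm:local}):
\begin{quote}
{\it A local semigroup has a dual if and only if it is the entropy solution semigroup of \eqref{E} for some $F$ and $A$ satisfying \eqref{H1}.}
\end{quote}
No generator is assumed to exist, for $T_t$ or for $G_t$. The order of the equation, its quasilinear divergence form, the class \eqref{H1} and the entropy condition all follow from \eqref{star}. Likewise, the semigroups with finite speed of propagation are exactly those of scalar conservation laws (Corollary \ref{cor:kru}).

Locality can be weakened. Call $T_t$ \emph{additive} if $T_t(u+v)-T_tu-T_tv=o(t)$ in distributions whenever $u$ and $v$ have disjoint compact supports. All local semigroups and all linear semigroups are additive. The dual semigroup can be weakened too, to a single integrable orbit, which we call a \emph{weight}. Our main result is then the following (Theorem \ref{thm:LK}):
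\begin{quote}
{\it A semigroup is additive and has a weight if and only if it is the entropy solution semigroup of
\begin{equation}\label{LK}
\partial_tu=\LL u:=\int_0^1L_\xi^\ast\big[\one_{u>\xi}\big]\dd\xi
\end{equation}
for a family $(L_\xi)$ of L\'evy operators satisfying the bounds \eqref{H2} below. This family is unique.}
\end{quote}
Thus each level of the solution is moved by its own L\'evy process. If $L_\xi$ does not depend on $\xi$, this is the classical L\'evy--Khintchine formula. If $L_\xi=F'(\xi)\cdot D+\tr(A(\xi)D^2)$, it is \eqref{E}. If $L_\xi=F'(\xi)\cdot D+\beta'(\xi)L$, it is the nonlocal equation $\partial_tu+\diver F(u)=L^\ast\beta(u)$ of \cite{Ali07,CiJa11,EnJa14}.

The proof has two parts. In the first, we modify the initial data one small cube at a time. Each modification is spread by $T_t$ according to a probability measure, and one weight is enough to bound the L\'evy characteristics of all these measures. This produces $\LL$ as a limit of $(T_t-\mathrm{id})/t$ in distributions. Such a limit does not see the entropy condition. In the second part we therefore show that monotone approximations which are consistent only in distributions converge to the entropy solution (Theorem \ref{thm:conv}). The difficulty is to recover the parabolic dissipation of Chen and Perthame with no energy estimate and no chain rule at hand. We do so by comparing with stationary planar profiles of the approximation itself, and letting their amplitude tend to zero.

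\medskip

Let us comment on earlier work. For a \emph{given} first order equation, it is classical that contraction or monotonicity enforces the entropy condition \cite{Qui71,CrMa80}; see \cite{AKR11} for the contraction semigroups attached to a given discontinuous flux. Formulas of L\'evy--Khintchine type are known on the viscosity side, for sublinear semigroups \cite{HuPe21,DKN20} and for operators with a comparison property \cite{GuSc19}. We know of no earlier result that derives the equation on the entropy side. Theorem \ref{thm:conv} is a counterpart of the Barles--Souganidis theorem \cite{BaSo91}. Its proof is related to the perturbed test function method \cite{Eva89}, and to the fact that comparison with smooth functions encodes the parabolic dissipation \cite{PeSo03}. For uniqueness we adapt the kinetic method of \cite{LPT94,Per98,ChPe03}, with the splitting of jumps from \cite{Ali07} and the nonlocal dissipation of \cite{AAO20}. For existence we adapt the transport-collapse scheme \cite{Bre84}.

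\medskip

Section \ref{sec:prelim} contains definitions and known facts. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\R^+=[0,\infty)$, $\Omega=\R^d\times(0,\infty)$, $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\tau_yu=u(\cdot+y)$. The symbols $\vee$ and $\wedge$ stand for max and min, and $\mu\ast g(x)=\int g(x-z)\,\mu(\mathrm dz)$. The letter $C$ denotes constants that may change from line to line. The state space is
\[
X:=L^\infty(\R^d;[0,1])\quad\text{with the topology of }L^1_{\rm loc}.
\]
For any positive, continuous and integrable $k$, the distance $\int|u-v|k$ induces this topology and makes $X$ complete and separable. We use Borel representatives throughout, and set $\chi_u(x,\xi)=\one_{u(x)>\xi}$.

\subsection{L\'evy operators}
A L\'evy triplet $(b,A,\mu)$ consists of a vector $b$, a symmetric matrix $A\ge0$, and a measure $\mu\geq0$ on $\R^d\setminus\{0\}$ with $\int1\wedge|z|^2\,\mu(\mathrm dz)<\infty$. Its L\'evy operator is
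\[
L\psi=b\cdot D\psi+\tr(AD^2\psi)+\int\left(\tau_z\psi-\psi-z\cdot D\psi\,\one_{|z|<1}\right)\mu(\mathrm dz).
\]
The adjoint $L^\ast$ is the L\'evy operator obtained by reflecting $b$ and $\mu$. We will use the product rule
\begin{equation}\label{product}
L(\phi\psi)=\phi L\psi+\psi L\phi+2AD\phi\cdot D\psi+\int(\tau_z\phi-\phi)(\tau_z\psi-\psi)\,\mu(\mathrm dz)
\end{equation}
and the following linear result.

\begin{theorem}[Courr\`ege \cite{Cou65}]\label{thm:courrege}
Let $\ell$ be a linear functional on $C_c^\infty(\R^d)$ such that $\ell(\psi)\le0$ whenever $\psi(0)=\max\psi$. Then $\ell(\psi)=L\psi(0)-c\,\psi(0)$ for a unique L\'evy triplet and a unique $c\ge0$.
\end{theorem}

In \eqref{LK}, $L_\xi$ is the operator of a triplet $(b(\xi),A(\xi),\mu_\xi)$ which is Borel measurable in $\xi\in(0,1)$. We assume that for some $C\ge0$ and $\kappa\in L^1(\R^d)$, and all $\xi$ and $x$,
\begin{equation}\label{H2}\tag{H2}
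|b(\xi)|+|A(\xi)|+\int1\wedge|z|^2\,\mu_\xi(\mathrm dz)\le C,\qquad\mu_\xi\big(B_1(x)\setminus B_1\big)\le\kappa(x).
\end{equation}
The second bound holds, for instance, if all $\mu_\xi$ are dominated by one L\'evy measure. The meaning of $\LL u$ is
\begin{equation}\label{defL}
\langle\LL u,\psi\rangle=\int_{\R^d}\int_0^{u(x)}L_\xi\psi(x)\dd\xi\dd x,\qquad u\in X,\ \psi\in C_c^\infty(\R^d).
\end{equation}
Since $\|L_\xi\psi\|_{L^1}\le C\|\psi\|_{W^{2,1}}$ and $\int L_\xi\psi\dd x=0$, the map $\LL:X\to\DD'(\R^d)$ is continuous and vanishes on constants.

\subsection{Entropy solutions of \eqref{LK}}
Given $u\in C(\R^+;X)$, let $f=\chi_u$. For $\xi\in[0,1]$ define the distribution $m_\xi:=\LL(u\vee\xi)-\partial_t(u\vee\xi)$ on $\Omega$, that is,
\begin{equation}\label{defm}
\langle m_\xi,\phi\rangle=\int_\xi^1\iint_\Omega f(x,t,\zeta)\,(\partial_t+L_\zeta)\phi\dd x\dd t\dd\zeta.
\end{equation}
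On $\Omega\times(0,1)$ we consider the distribution $m=m_\xi\dd\xi$, the measure $\nu=-\partial_\xi f=\delta_{u(x,t)}(\mathrm d\xi)\dd x\dd t$, and the nonnegative function
\begin{equation}\label{defn}
n:=(1-f)\int_\xi^1\mu_\zeta\ast f(\cdot,t,\zeta)\dd\zeta+f\int_0^\xi\mu_\zeta\ast\big(1-f(\cdot,t,\zeta)\big)\dd\zeta.
\end{equation}
We write $\mu^r_\zeta$ for the restriction of $\mu_\zeta$ to $\{|z|\ge r\}$, and $n_r$ for \eqref{defn} with $\mu_\zeta^r$ in place of $\mu_\zeta$. Then $n_r\uparrow n$ as $r\downarrow0$.

\begin{definition}[Entropy solutions]\label{def:entropy}
Assume \eqref{H2}. A function $u\in C(\R^+;X)$ is a distributional solution of \eqref{LK} if $m_0=0$. It is an entropy solution if moreover $n$ is locally integrable and, for all $p\in\R^d$,
\begin{equation}\label{entropy}
R_p:=m+(Ap\cdot p)\,\nu-2\diver_x(fAp)\ge n\qquad\text{in }\DD'(\Omega\times(0,1)).
\end{equation}
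\end{definition}

\begin{remark}
For smooth solutions $m=(ADu\cdot Du)\nu+n$, and \eqref{entropy} reduces to $A(Du-p)\cdot(Du-p)\ge0$. So \eqref{entropy} is the usual lower bound on the dissipation, written in a form that is linear in $A$.
\end{remark}

\subsection{Known results for \eqref{E} and \eqref{HJB}}
The space $C_b\cap L^\infty_\INT$ consists of the continuous functions with finite norm $\int\sup_{x+[-1,1]^d}|\varphi|\dd x$. It is continuously embedded in $L^1\cap L^\infty$. The following facts are proved or recalled in \cite{AEJ}.

\begin{theorem}[\cite{AEJ}]\label{thm:AEJ}
\begin{enumerate}[\rm(a)]
\item Under \eqref{H1}, Equation \eqref{E} has for each $u_0\in X$ a unique entropy solution $S^{F,A}_tu_0$ in the sense of Chen and Perthame. It belongs to $C(\R^+;X)$ and is a distributional solution. The maps $S_t^{F,A}$ are order preserving $L^1$ contractions.
\item If $b$ and $a\ge0$ are bounded, then \eqref{HJB} has a comparison principle for bounded viscosity sub- and supersolutions. Its solutions form a strongly continuous semigroup of continuous operators on $C_b\cap L^\infty_\INT$.
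\item If $(b,a)=(F',A)$ and $\xi$ runs over the Lebesgue points of this pair, then this is the smallest such semigroup satisfying \eqref{star} with $T_t=S_t^{F,A}$.
\end{enumerate}
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Semigroups and weights}

\begin{definition}[Invariant contractions]
A map $Q:X\to X$ is an invariant contraction if it commutes with translations, fixes the constant functions, and satisfies $\|Qu-Qv\|_{L^1}\le\|u-v\|_{L^1}$ whenever $u-v\in L^1$. An invariant contraction semigroup is a semigroup $(T_t)_{t\ge0}$ of such maps, with $T_0=\mathrm{id}$, whose orbits belong to $C(\R^+;X)$.
\end{definition}

\begin{definition}[Weights, duals, locality and additivity]
Let $T_t$ be an invariant contraction semigroup.
\begin{enumerate}[\rm(a)]
\item A weight is a Borel function $\varphi\ge0$ on $\R^d\times\R^+$ with $0<\int_0^\tau\!\int\varphi\dd x\dd s<\infty$ for all $\tau>0$, such that for all $u,v\in X$ and $t,s\ge0$,
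\begin{equation}\label{weight}
\int|T_tu-T_tv|\,\varphi(x,s)\dd x\le\int|u-v|\,\varphi(x,t+s)\dd x.
\end{equation}
\item A dual is a strongly continuous semigroup $G_t$ of continuous operators on $C_b\cap L^\infty_\INT$ satisfying \eqref{star}.
\item $T_t$ is local if $(T_tu-T_tv)/t\to0$ in $\DD'(U)$ as $t\to0^+$ whenever $u=v$ on the open set $U$.
\item $T_t$ is additive if $(T_t(u+v)-T_tu-T_tv)/t\to0$ in $\DD'(\R^d)$ as $t\to0^+$ whenever $u,v\in X$ have disjoint compact supports.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
\begin{enumerate}[\rm(a)]
\item Inequality \eqref{weight} is the condition on weights used in \cite[Section 3.2]{AEJ}. A dual preserves nonnegativity by \eqref{star}, so $G_s\varphi_0$ is a weight for every nonzero $\varphi_0\ge0$.
\item Local semigroups are additive. Indeed, both $T_t(u+v)-T_tu$ and $T_tv-T_t0$ are $o(t)$ outside $\supp v$, and the symmetric statement holds outside $\supp u$.
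\item If $P_t$ is a weakly continuous convolution semigroup of probability measures, then $T_tu=P_t\ast u$ is additive and has the weights $\int\varphi_0(x+z)P_s(\mathrm dz)$.
\end{enumerate}
\end{remark}

\subsection{Well-posedness and convergence of monotone approximations}

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume \eqref{H2}. For each $u_0\in X$ there is a unique entropy solution $S_tu_0$ of \eqref{LK} with initial data $u_0$. The maps $S_t$ form an invariant contraction semigroup. There are $C\geq 0$ and a positive $\Psi\in L^1\cap C_b^2(\R^d)$ such that
\begin{equation}\label{comparison}
\int(S_tu_0-S_tv_0)^+\,\Psi\dd x\le\e^{Ct}\int(u_0-v_0)^+\,\Psi\dd x.
\end{equation}
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
Assume \eqref{H2}. Let $h$ run through a sequence of positive numbers tending to $0$, and let $Q_h$ be order preserving invariant contractions such that
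\begin{equation}\label{consistent}
v_h\to v\text{ in }X\quad\Longrightarrow\quad\frac{Q_hv_h-v_h}{h}\to\LL v\text{ in }\DD'(\R^d).
\end{equation}
Then $Q_h^{\lfloor t/h\rfloor}u_0\to S_tu_0$ in $X$, locally uniformly in $t$, for every $u_0\in X$.
\end{theorem}

Both theorems are proved in Sections \ref{sec:unique}--\ref{sec:conv}.

\subsection{The nonlinear L\'evy--Khintchine theorem}

\begin{theorem}[Classification]\label{thm:LK}
For an invariant contraction semigroup $T_t$, the following are equivalent.
\begin{enumerate}[\rm(I)]
\item $T_t$ is additive and has a weight.
\item $T_t$ is order preserving, and its orbits are distributional solutions of \eqref{LK} for some family $(L_\xi)$ satisfying \eqref{H2}.
\item $T_t$ is the entropy solution semigroup of \eqref{LK} for some family $(L_\xi)$ satisfying \eqref{H2}.
\end{enumerate}
The family is the same in {\rm(II)} and {\rm(III)}, and it is determined by $T_t$ for a.e.\ $\xi$.
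\end{theorem}

The proof is given in Section \ref{sec:LK}. By Theorem \ref{thm:wp}, every family satisfying \eqref{H2} occurs.

\begin{remark}\label{rem:CP}
By Theorem \ref{thm:AEJ}(a), $S_t^{F,A}$ satisfies (II) with the triplets $(F',A,0)$; it commutes with translations and fixes constants by uniqueness. Hence Definition \ref{def:entropy} agrees with that of Chen and Perthame when $\mu_\xi=0$. The same argument applies to any other solution concept for an equation of the form \eqref{LK} that yields a semigroup as in (II).
\end{remark}

Symmetries of $T_t$ now translate into the form of the equation. Here is an example.

\begin{corollary}[Filtration equations]
Let $0<\alpha\le2$ and let $T_t$ satisfy {\rm(I)}. Assume that $T_t$ commutes with orthogonal transformations and that $T_t[u(\lambda\,\cdot)]=(T_{\lambda^\alpha t}u)(\lambda\,\cdot)$ for all $\lambda>0$. Then $T_t$ is the entropy solution semigroup of
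\[
\partial_tu+(-\Delta)^{\alpha/2}\beta(u)=0
\]
for a nondecreasing Lipschitz function $\beta$.
\end{corollary}

\begin{proof}
The symmetries pass to $\LL u=\lim_{t\to0}(T_tu-u)/t$. Taking $u=c\one_E$ in \eqref{defL}, we see that the L\'evy operator $\int_0^cL_\xi\dd\xi$ is isotropic and homogeneous of degree $\alpha$. Its symbol is therefore $-\beta(c)|\eta|^\alpha$. Its increments in $c$ are L\'evy operators, so $\beta$ is nondecreasing, and $\beta$ is Lipschitz by \eqref{H2}.
\end{proof}

\subsection{Local semigroups and duality}

\begin{theorem}[Duality characterizes \eqref{E}]\label{thm:local}
For an invariant contraction semigroup $T_t$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $T_t$ is local and has a weight.
\item $T_t$ is local and has a dual.
\item $T_t$ satisfies \eqref{star}, where $G_t$ is the viscosity solution semigroup of some equation \eqref{HJB} with bounded $b$ and $a\ge0$.
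\item $T_t=S_t^{F,A}$ for some $F$ and $A$ satisfying \eqref{H1}.
\end{enumerate}
In this case $F'$ and $A$ are unique a.e., and $T_t$ has a smallest dual, which is the viscosity solution semigroup of \eqref{HJB} with $(b,a)=(F',A)$.
\end{theorem}

We say that $T_t$ has \emph{speed at most $c$} if, whenever $u=v$ outside a closed set $E$, we have $T_tu=T_tv$ outside $\{\mathrm{dist}(\cdot,E)\le ct\}$.

\begin{corollary}[First order equations]\label{cor:kru}
An invariant contraction semigroup has speed at most $c$ if and only if it is the Kruzhkov semigroup of $\partial_tu+\diver F(u)=0$ for some $F$ with $|F'|\le c$.
\end{corollary}

These two results are proved in Section \ref{sec:local}.

\begin{remark}
\begin{enumerate}[\rm(a)]
\item In (iii) the $L^1$ contraction need not be assumed, since it follows from \eqref{star} and $G_t\varphi_0\le\sup\varphi_0$.
\item If a semigroup on all of $L^\infty$ preserves every set $L^\infty(\R^d;[-M,M])$, the theorem can be applied on each of them. By uniqueness the coefficients patch together, and we obtain the class $F\in W^{1,\infty}_{\rm loc}$, $A\in L^\infty_{\rm loc}$ of \cite{AEJ}.
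\item The weight cannot be omitted. Consider $\partial_tu=\partial_x\big(\gamma(\partial_xu)\big)$ with $\gamma$ smooth, not affine, and $1\le\gamma'\le2$. Differences of solutions solve linear uniformly parabolic equations in divergence form, so the semigroup is an $L^1$ contraction, and it is local by the Gaussian bounds. The equation is not of the form \eqref{E}. By the theorem it has no dual and no weight.
\item Additivity cannot be omitted either. The monotone equation
\[
\partial_tu(x)=u(x-1)(1-u(x))-u(x)(1-u(x+1))
\]
has the weight $\e^{Cs-|x|}$ and is not additive. We do not classify semigroups of the types in (c) and (d).
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

We first treat a given equation \eqref{LK}, assuming \eqref{H2} in Sections \ref{sec:unique}--\ref{sec:conv}. Abstract semigroups are considered from Section \ref{sec:weight} on.

\subsection{Uniqueness of entropy solutions}\label{sec:unique}

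\begin{lemma}\label{lem:Psi}
There is a positive $\Psi\in W^{2,1}\cap C_b^2(\R^d)$ such that $L_\xi\Psi\le C\Psi$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $Kg(x)=\int g(x+y)\kappa(y)\dd y$, $\lambda=1+\|\kappa\|_{L^1}$, $\Psi_0=\e^{-\sqrt{1+|x|^2}}$ and $\Psi=\sum_{j\ge0}\lambda^{-j}K^j\Psi_0$. The series converges in $W^{2,1}\cap C_b^2$. We have $|D\Psi|\le\Psi$, $|D^2\Psi|\le C\Psi$ and $K\Psi\le\lambda\Psi$. In particular $\Psi(x+z)\le\e^{|z|}\Psi(x)$, so the local terms and the jumps with $|z|<1$ contribute at most $C\Psi$ to $L_\xi\Psi$. Moreover $\Psi(x+z)\le C\int_{B_1(z)}\Psi(x+y)\dd y$. By Fubini's theorem and \eqref{H2}, $\int_{|z|\ge1}\Psi(x+z)\,\mu_\xi(\mathrm dz)\le CK\Psi(x)\le C\Psi(x)$.
\end{proof}

\begin{proposition}\label{prop:comp}
Any two entropy solutions $u,v$ satisfy
\[
\int(u-v)^+(t)\,\Psi\dd x\le\e^{Ct}\int(u-v)^+(0)\,\Psi\dd x.
\]
\end{proposition}

\begin{proof}
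Let $f=\chi_u$ and $g=\chi_v$.

\medskip
\noindent{\bf 1)} {\it Large jumps.} Fix $0<r<1$ and set
\[
J_\xi\psi=\mu_\xi^r\ast\psi-\mu_\xi^r(\R^d)\psi,\qquad K_\xi=L_\xi^\ast-J_\xi,\qquad\JJ u=\int_0^1J_\xi\chi_u\dd\xi.
\]
Then $K_\xi$ is a L\'evy operator with matrix $A(\xi)$ and jumps smaller than $r$. Treating the cases $u(x,t)\le\xi$ and $u(x,t)>\xi$ separately, we find that
\begin{equation}\label{J1}
n_r=\int_\xi^1J_\zeta f\dd\zeta-f\,\JJ u.
\end{equation}
For $a,c\in X$ we have $\JJ(a\vee c)\ge\JJ a$ on $\{a>c\}$ and $\JJ(a\vee c)\ge\JJ c$ on $\{a\le c\}$. Hence
\begin{equation}\label{J2}
\one_{a>c}(\JJ a-\JJ c)\le\JJ(a\vee c)-\JJ c=\int_0^1J_\xi[\chi_a(1-\chi_c)]\dd\xi.
\end{equation}

\noindent{\bf 2)} {\it Regularization.} Let $Z,Z'$ be independent random vectors in $\R^{d+1}$ with a smooth density supported in the ball of radius $\varepsilon$. For $t>\varepsilon$ put $\bar u=u(\cdot-Z)$ and $\bar v=v(\cdot-Z')$. Then $f^\varepsilon=\E\chi_{\bar u}$ and $g^\varepsilon=\E\chi_{\bar v}$ are the mollifications of $f$ and $g$ in $(x,t)$. Fix a point $(x,t)$ with $t>\varepsilon$, and define
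\[
q_u(\xi)=\int_\xi^1(K_\zeta-\partial_t)f^\varepsilon\dd\zeta,\qquad q_v(\xi)=\int_\xi^1(K_\zeta-\partial_t)g^\varepsilon\dd\zeta.
\]
These functions are Lipschitz and vanish at $\xi=1$. Since $v$ is a distributional solution, $q_v(0)=-\E\JJ\bar v$. Let
\[
M_u(\xi)=q_u(\xi)+\E[\one_{\bar u>\xi}\JJ\bar u],\qquad M_v(\xi)=q_v(\xi)+\E[\one_{\bar v\ge\xi}\JJ\bar v].
\]
By \eqref{defm} and \eqref{J1}, $M_u$ is the mollification of $m-n_r$. The same holds for $M_v$ and the solution $v$, except at countably many $\xi$.

Let $\alpha_u$ and $\alpha_v$ be the densities of the absolutely continuous parts of the laws of $\bar u(x,t)$ and $\bar v(x,t)$. Mollifying \eqref{entropy} gives an inequality between measures in $\xi$. Taking absolutely continuous parts and using $n\ge n_r$, we get for a.e.\ $\xi$
\[
M_u+(Ap\cdot p)\,\alpha_u-2Ap\cdot Df^\varepsilon\ge0,
\]
first for rational $p$ and then for all $p$. Choosing $p$ parallel to $Df^\varepsilon$ shows that $M_u\ge0$ and $ADf^\varepsilon\cdot Df^\varepsilon\le M_u\alpha_u$ a.e. The same holds for $v$. Now $M_u$ is right continuous with $M_u(1)=0$, and $M_v$ is left continuous with $M_v(0)=0$. So both are nonnegative everywhere on $[0,1]$, and
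\begin{equation}\label{CS}
\E M_u(\bar v)+\E M_v(\bar u)\ge\int_0^1(M_u\alpha_v+M_v\alpha_u)\dd\xi\ge2\int_0^1ADf^\varepsilon\cdot Dg^\varepsilon\dd\xi.
\end{equation}

\noindent{\bf 3)} {\it Conclusion.} By the independence of $Z$ and $Z'$,
\begin{align*}
\int_0^1\big((1-g^\varepsilon)q_u'-f^\varepsilon q_v'\big)\dd\xi&=-\E q_u(\bar v)-\E q_v(\bar u)-\E\JJ\bar v\\
&=-\E M_u(\bar v)-\E M_v(\bar u)+\E\big[\one_{\bar u>\bar v}(\JJ\bar u-\JJ\bar v)\big].
\end{align*}
By \eqref{J2}, the last term is at most $\int_0^1J_\xi[f^\varepsilon(1-g^\varepsilon)]\dd\xi$. By \eqref{product},
\[
(\partial_t-K_\xi)[f^\varepsilon(1-g^\varepsilon)]\le(1-g^\varepsilon)q_u'-f^\varepsilon q_v'+2ADf^\varepsilon\cdot Dg^\varepsilon+C_\varepsilon\int_{|z|<r}|z|^2\mu_\xi(\mathrm dz).
\]
We integrate in $\xi$, use \eqref{CS} and $K_\xi+J_\xi=L_\xi^\ast$, and let $r\to0$. This gives
\[
\int_0^1(\partial_t-L_\xi^\ast)[f^\varepsilon(1-g^\varepsilon)]\dd\xi\le0\qquad\text{for all }x\in\R^d,\ t>\varepsilon.
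\]
Multiply by $\Psi$ and integrate by parts. Since $\int_0^1f^\varepsilon(1-g^\varepsilon)\dd\xi=\E(\bar u-\bar v)^+$, Lemma \ref{lem:Psi} shows that $\e^{-Ct}\int\E(\bar u-\bar v)^+\Psi\dd x$ is nonincreasing. We conclude by letting $\varepsilon\to0$ and using $u,v\in C(\R^+;X)$.
\end{proof}

\subsection{Monotone limits are entropy solutions}\label{sec:limits}

Let $Q_h$ be as in Theorem \ref{thm:conv}. We write $\LL_h=(Q_h-\mathrm{id})/h$ and $u_h(t)=Q_h^{\lfloor t/h\rfloor}u_0$, so that $u_h(t+h)=Q_hu_h(t)$. Note that \eqref{consistent} passes to subsequences.

\begin{proposition}\label{prop:limit}
If, along a subsequence, $u_h\to u\in C(\R^+;X)$ locally uniformly in $t$, then $u$ is an entropy solution.
\end{proposition}

\begin{proof}
\noindent{\bf 1)} {\it Kruzhkov's inequalities.} Let $a_h:\R^+\to X$ be piecewise constant and converge locally uniformly to $a\in C(\R^+;X)$. Then
\begin{equation}\label{limit}
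\frac{Q_ha_h(t)-a_h(t+h)}{h}\to\LL a-\partial_ta\qquad\text{in }\DD'(\Omega).
\end{equation}
Indeed, the left-hand side is $\LL_ha_h$ minus a difference quotient. If $\phi\in C_c^\infty(\Omega)$ and $t_h\to t$, then $\langle\LL_ha_h(t_h),\phi(t_h)\rangle\to\langle\LL a(t),\phi(t)\rangle$ by \eqref{consistent} and the Banach--Steinhaus theorem. So these pairings converge uniformly in $t$.

Taking $a_h=u_h$ gives $m_0=0$. Since $Q_h(u_h\vee\xi)\ge(Q_hu_h)\vee\xi$, taking $a_h=u_h\vee\xi$ gives $m_\xi\ge0$. In particular $m$ is a nonnegative Radon measure.

\medskip
\noindent{\bf 2)} {\it The nonlocal dissipation: $m\ge n$.} Fix $\xi$ such that $\{u=\xi\}$ is a null set in $\Omega$; this excludes countably many values. Let $B=B_r(x_0)$ and $B'=B_{3r}(x_0)$. Let $v_h(t)$ be equal to $\xi$ on $B'$ and to $u_h(t)$ elsewhere, and define $v(t)$ from $u(t)$ in the same way.

We claim that $|\LL_hv_h(t)|\le C$ a.e.\ on $B$, uniformly in $h$ and $t$. Let $\hat v$ be equal to $\xi$ on $B_r$ and to $1$ elsewhere. For $y\in B_{2r}(x_0)$ we have $v_h\le\hat v(\cdot-y)$, hence
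\[
Q_hv_h(x)-\xi\le Q_h\hat v(x-y)-\xi\qquad\text{for a.e. }x.
\]
Multiply by $\psi(x-y)$, where $0\le\psi\in C_c^\infty(B_r)$ has integral one, and integrate in $y$. This gives $\LL_hv_h(x)\le\langle\LL_h\hat v,\psi\rangle$ for a.e.\ $x\in B$, and the right-hand side is bounded by \eqref{consistent}. The lower bound is obtained with $0$ in place of $1$.

Consequently $\LL_hv_h\to\LL v$ weakly-$\star$ in $L^\infty(B\times(0,\infty))$. On $B$, monotonicity and the convexity of $c\mapsto a\vee c$ give
\[
Q_h(u_h\vee v_h)\ge Q_hu_h\vee(\xi+h\LL_hv_h)\ge(Q_hu_h)\vee\xi+h\,\one_{Q_hu_h<\xi}\,\LL_hv_h.
\]
The indicator converges to $1-f$ in $L^1_{\rm loc}$ by the choice of $\xi$. So \eqref{limit} with $a_h=u_h\vee v_h$ yields
\[
\LL(u\vee v)-\partial_t(u\vee\xi)\ge(1-f)\LL v\qquad\text{in }B\times(0,\infty).
\]
By \eqref{defL}, we have $\LL v=\LL v-\LL\xi=N^+-N^-$ and $\LL(u\vee\xi)-\LL(u\vee v)=N^-$ on $B$, where
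\[
N^+=\int_\xi^1\mu_\zeta\ast\big(f\one_{\R^d\setminus B'}\big)\dd\zeta,\qquad N^-=\int_0^\xi\mu_\zeta\ast\big((1-f)\one_{\R^d\setminus B'}\big)\dd\zeta,
\]
with $f$ taken at the level $\zeta$ under the integrals. Therefore $m_\xi\ge(1-f)N^++fN^-\ge n_{4r}$ in $B\times(0,\infty)$. As $x_0$ and $r$ are arbitrary, $n$ is locally integrable and $m\ge n$.

\medskip
\noindent{\bf 3)} {\it Stationary profiles.} Fix $p\ne0$, $\xi_0\in(0,1)$ and $0<\delta<1-\xi_0$, and write $s=p\cdot x/\delta$. Let $\mathcal V\subset X$ be the set of functions $\xi_0+\delta V(s)$, where $V$ is nondecreasing, $V=0$ on $(-\infty,0)$ and $V=1$ on $(1,\infty)$. This set is a complete lattice, and it is compact by Helly's theorem.

If $v\in\mathcal V$, then $Q_hv$ is a nondecreasing function of $s$ with values in $[\xi_0,\xi_0+\delta]$, because $Q_h$ preserves order, commutes with translations and fixes constants. Resetting its values to $\xi_0$ on $\{s<0\}$ and to $\xi_0+\delta$ on $\{s>1\}$ defines an order preserving map from $\mathcal V$ to itself. By Tarski's theorem this map has a fixed point $v_h$. Thus
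\[
\LL_hv_h\ge0\ \text{ on }\{s<1\},\qquad\LL_hv_h\le0\ \text{ on }\{s>0\}.
\]
Along a further subsequence, $v_h$ converges to some $\xi_0+\delta V_\delta(s)\in\mathcal V$. For $c\in\R$ let $v^c=\xi_0+\delta V_\delta(s-c)$, and let $v_h^c$ be the corresponding translate of $v_h$. By \eqref{consistent},
\begin{equation}\label{profile}
\LL v^c\ge0\ \text{ in }\{s-c<1\},\qquad\LL v^c\le0\ \text{ in }\{s-c>0\}.
\end{equation}
In the slab $\{0<s-c<1\}$ we have $Q_h(u_h\vee v_h^c)\ge(Q_hu_h)\vee v_h^c$ and $\LL v^c=0$. Hence \eqref{limit} gives
\begin{equation}\label{kato}
\LL(u\vee v^c)-\LL v^c-\partial_t(u-v^c)^+\ge0\qquad\text{in }\{0<s-c<1\}\times(0,\infty).
\end{equation}

\noindent{\bf 4)} {\it Averaging over translates.} Fix a nonzero $0\le\phi\in C_c^\infty(\Omega)$ and put
\[
M(\xi)=\langle m_\xi,\phi\rangle,\qquad\Phi(\xi)=\iint f\phi\dd x\dd t,\qquad W(\xi)=\iint fD\phi\dd x\dd t.
\]
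Then $M$ is Lipschitz, $\Phi$ is nonincreasing, and $W$ is bounded and right continuous. Let $0\le\theta\in C_c^\infty(\R)$ have integral one, and set $\Theta(s)=\int_{-\infty}^s\theta$ and $\phi_c=\phi\,\theta(s-c)$. We compute
\[
I(x,t,\xi):=\int_\R\one_{v^c(x)\le\xi}\,(\partial_t+L_\xi)\phi_c(x,t)\dd c.
\]
Only a bounded set of $c$ contributes, which justifies the uses of Fubini's theorem below. Clearly $I=0$ for $\xi<\xi_0$, and $I=(\partial_t+L_\xi)\phi$ for $\xi>\xi_0+\delta$.

For $\xi=\xi_0+\delta\sigma$ with $0<\sigma<1$, let $Y=Y_\delta(\sigma)=\inf\{V_\delta>\sigma\}\in[0,1]$. The integral then runs over $c>p\cdot x/\delta-Y$, and the integral of $\phi_c(x+z,t)$ over this range is $\phi(x+z,t)\,\Theta(Y+p\cdot z/\delta)$. So \eqref{product} gives
\begin{equation}\label{I}
I=\Theta(Y)(\partial_t+L_\xi)\phi+\frac{E_\delta(\sigma)}{\delta^2}\,\phi+\frac2\delta\,\theta(Y)A(\xi)p\cdot D\phi+\Gamma,
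\end{equation}
where
\begin{align*}
E_\delta(\sigma)&=\delta^2L_\xi\big[z\mapsto\Theta(Y+p\cdot z/\delta)\big](0),\\
\Gamma&=\int(\tau_z\phi-\phi)\big(\Theta(Y+p\cdot z/\delta)-\Theta(Y)\big)\,\mu_\xi(\mathrm dz).
\end{align*}
Let $\omega_\delta(\xi)=\int(1\wedge|z|)(\delta\wedge|z|)\,\mu_\xi(\mathrm dz)$. Splitting the integrals at $|z|=\delta$ and $|z|=1$, we obtain
\begin{equation}\label{errors}
\delta\iint|\Gamma|\dd x\dd t+\big|E_\delta(\sigma)-(A(\xi)p\cdot p)\,\theta'(Y)\big|\le C\big(\delta+\omega_\delta(\xi)\big),
\end{equation}
with $C$ independent of $\delta$ and $\sigma$.

We use \eqref{I} twice. First, by definition of $I$, its integral over $\Omega\times(0,1)$ equals $-\int\langle\LL v^c,\phi_c\rangle\dd c$. In \eqref{I}, all terms except the second have zero integral in $(x,t)$. Hence \eqref{profile} implies
\begin{equation}\label{signs}
\int_0^1E_\delta\dd\sigma\le0\ \text{ if }\supp\theta\subset(-\infty,1),\qquad\int_0^1E_\delta\dd\sigma\ge0\ \text{ if }\supp\theta\subset(0,\infty).
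\end{equation}
Second, let $\supp\theta\subset(0,1)$. Testing \eqref{kato} with $\phi_c$ and integrating in $c$ shows that the integral of $fI$ is nonnegative. Since now $\int_0^1E_\delta\dd\sigma=0$, we get from \eqref{I} and \eqref{errors}
\begin{equation}\label{main}
\begin{split}
0\le{}&M(\xi_0+\delta)+\int_0^1\frac{\Phi(\xi_0+\delta\sigma)-\Phi(\xi_0)}{\delta}\,E_\delta(\sigma)\dd\sigma\\
&+2\int_0^1\theta(Y_\delta(\sigma))\,(Ap\cdot W)(\xi_0+\delta\sigma)\dd\sigma+C\delta+C\int_0^1\omega_\delta(\xi_0+\delta\sigma)\dd\sigma.
\end{split}
\end{equation}

\noindent{\bf 5)} {\it The parabolic dissipation: $R_p\ge0$.} Let $\xi_0$ be a point of differentiability of $\Phi$, and a Lebesgue point of $A$ and of $\omega_{1/j}$ for all integers $j\ge1$. Almost every point has these properties. Let $a=A(\xi_0)p\cdot p$. We claim that
\begin{equation}\label{pointwise}
M(\xi_0)-a\,\Phi'(\xi_0)+2A(\xi_0)p\cdot W(\xi_0)\ge0.
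\end{equation}
If $a=0$, then $A(\xi_0)p=0$ and this is Step 1. So assume $a>0$.

We have $\omega_\delta\le\omega_{1/j}$ for $\delta\le1/j$, and $\omega_{1/j}(\xi_0)\to0$ as $j\to\infty$ by dominated convergence. Thus the last integral in \eqref{main} tends to zero with $\delta$, and \eqref{errors} gives
\begin{equation}\label{Elimit}
E_\delta-a\,\theta'(Y_\delta)\to0\qquad\text{in }L^1(0,1).
\end{equation}
Along a sequence $\delta\to0$, the nondecreasing functions $Y_\delta$ converge a.e.\ to some $Y_0$. Let $V_0$ be the distribution function of $Y_0$, so that $\int_0^1\theta'(Y_0)\dd\sigma=-\langle V_0'',\theta\rangle$. By \eqref{signs} and \eqref{Elimit}, $V_0$ is convex on $(-\infty,1)$ and concave on $(0,\infty)$. It is therefore continuous on $\R$ and affine on $(0,1)$. It also equals $0$ on $(-\infty,0)$ and $1$ on $(1,\infty)$. Hence $Y_0(\sigma)=\sigma$.

We can now pass to the limit in \eqref{main}. Since $\int_0^1\sigma\theta'(\sigma)\dd\sigma=-1$ and $\int_0^1\theta=1$, the result is \eqref{pointwise}.

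The measure $-\mathrm d\Phi$ dominates $-\Phi'\dd\xi$. So \eqref{pointwise} shows that $R_p$ is nonnegative on all products $\phi(x,t)\beta(\xi)$ of nonnegative test functions. Convolving $R_p$ with mollifiers of this form, we conclude that $R_p\ge0$.

\medskip
\noindent{\bf 6)} {\it The two dissipations add up.} By Step 5, $R_p$ is a Radon measure, and hence so is $\diver_x(fAp)$. The measure $\nu$ is carried by the graph $\Sigma$ of $u$, which is a Lebesgue null set in $\Omega\times(0,1)$. Outside $\Sigma$, the inequality $R_{\lambda p}\ge0$ reads $m\ge2\lambda\diver_x(fAp)$. As $\lambda\in\R$ is arbitrary, $\diver_x(fAp)$ vanishes outside $\Sigma$. Thus $R_p=m\ge n$ outside $\Sigma$ by Step 2. On $\Sigma$ we have $R_p\ge0$, while $n$ gives no mass to $\Sigma$. This proves \eqref{entropy}.
\end{proof}

\subsection{Convergence and existence: Proofs of Theorems \ref{thm:wp} and \ref{thm:conv}}\label{sec:conv}

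We first show that, under the assumptions of Theorem \ref{thm:conv}, $u_h$ converges to an entropy solution with data $u_0$. This solution is unique by Proposition \ref{prop:comp}.

Suppose that $u_0$ is constant outside a ball. Then all $u_h(t)$ lie in the compact set
\[
\mathcal K=\big\{v\in X:\ \|\tau_yv-v\|_{L^1}\le\|\tau_yu_0-u_0\|_{L^1}\text{ for all }y\big\}.
\]
By \eqref{consistent} and compactness, $\langle\LL_hv,\psi\rangle$ is bounded uniformly in $h$ and $v\in\mathcal K$ for each test function $\psi$. Hence $|\langle u_h(t)-u_h(s),\psi\rangle|\le C_\psi(|t-s|+h)$. The topologies of $X$ and $\DD'$ agree on $\mathcal K$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging locally uniformly to some $u\in C(\R^+;X)$ with $u(0)=u_0$. By Propositions \ref{prop:limit} and \ref{prop:comp}, the whole sequence converges to the entropy solution.

For general $u_0$, let $u_R^-$ and $u_R^+$ be the entropy solutions with data $u_0\one_{B_R}$ and $u_0\one_{B_R}+\one_{\R^d\setminus B_R}$. Then $u_h$ lies between their approximations, so Proposition \ref{prop:comp} gives
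\[
\limsup_{h\to0}\ \sup_{t\le\tau}\int|u_h-u_R^-|(t)\,\Psi\dd x\le\e^{C\tau}\int_{|x|\ge R}\Psi\dd x.
\]
Letting $R\to\infty$, we see that $u_h$ converges locally uniformly to a continuous limit. This limit is an entropy solution by Proposition \ref{prop:limit}.

To prove existence, it remains to exhibit one family $Q_h$. Let $P_h^\xi$ be the law at time $h$ of the L\'evy process with generator $L_\xi$. It is measurable in $\xi$ because its Fourier transform is. The map
\[
Q_hv=\int_0^1P_h^\xi\ast\chi_v(\cdot,\xi)\dd\xi
\]
is an order preserving invariant contraction. By Dynkin's formula, for every $v\in X$,
\[
|\langle\LL_hv-\LL v,\psi\rangle|\le\int_0^1\frac1h\int_0^h\int\|\tau_zL_\xi\psi-L_\xi\psi\|_{L^1}\,P_s^\xi(\mathrm dz)\dd s\dd\xi.
\]
The right-hand side tends to zero by dominated convergence, so \eqref{consistent} holds. The limit maps $S_t$ are invariant contractions by Fatou's lemma, and they form a semigroup by uniqueness. Estimate \eqref{comparison} is Proposition \ref{prop:comp}. \qed

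\subsection{Consequences of the existence of a weight}\label{sec:weight}

In this section $T_t$ is an invariant contraction semigroup with a weight $\varphi$, and $\LL_t=(T_t-\mathrm{id})/t$. Additivity is not used.

\begin{lemma}\label{lem:smooth}
There are positive continuous functions $w,k\in L^1\cap L^\infty(\R^d)$, with $w$ smooth, such that
\[
w+|Dw|+|D^2w|\le k,\qquad k(x+y)\le\e^{|y|}k(x),
\]
and, for all $u,v\in X$, $a\in\R^d$ and $0\le t\le1$,
\begin{equation}\label{W}
\int|T_tu-T_tv|\,\tau_aw\dd x\le\int|u-v|\,\tau_a(w+tk)\dd x.
\end{equation}
In particular each $T_t$ is continuous on $X$.
\end{lemma}

\begin{proof}
Let $\vartheta(s)=(1-|s-1|)^+$, $w_0=\int\vartheta(s)\varphi(\cdot,s)\dd s$ and $k_0=\int_0^3\varphi(\cdot,s)\dd s$. Then $0\le w_0\le k_0\in L^1$ and $w_0\not\equiv0$. Multiply \eqref{weight} by $\vartheta(s)$ and integrate. Since $\vartheta(s-t)\le\vartheta(s)+t\one_{[0,3]}(s)$, we get \eqref{W} for $(w_0,k_0)$ and $a=0$, and then for all $a$ by translation invariance. Average these inequalities against a Gaussian $\gamma$. The claim follows with $w=\gamma\ast w_0$ and $k=C\e^{-|\cdot|}\ast k_0$ for $C$ large enough.
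\end{proof}

\begin{lemma}\label{lem:mass}
Each $T_t$ is order preserving, and $\int(T_tu-T_tv)\dd x=\int(u-v)\dd x$ whenever $u-v\in L^1$.
\end{lemma}

\begin{proof}
It suffices to treat $Q=T_t$ with $t\le1$. The function $w$ has a positive minimum on $[-1,1]^d$. So \eqref{W} implies, for every union $E$ of unit lattice cubes,
\begin{equation}\label{tail}
\int_E|Qu-Qv|\dd x\le C\int_E\int k(y-x)\,|u-v|(y)\dd y\dd x.
\end{equation}
Let $I_R=[-R,R]^d$ for integer $R$, and let $\tilde u$ be equal to $u$ on $I_R$ and to $v$ elsewhere. By \eqref{tail}, $\int_{I_R}|Qu-Q\tilde u|=o(R^d)$. Applying the contraction property to $\tilde u$ and $v$, we get
\[
\int_{I_R}|Qu-Qv|\dd x\le\int_{I_R}|u-v|\dd x+o(R^d).
\]
The choices $v=0$ and $v=1$ show that $Q$ preserves the mean value of periodic functions.

Now let $u-v$ be supported in $I_r$. For $R>r$, let $u_R$ and $v_R$ be the $2R\mathbb Z^d$-periodic functions equal to $u$ and $v$ on $I_R$. Then $\int_{I_R}(Qu_R-Qv_R)=\int(u-v)$. For integers $r<\rho<R$, the periodic copies of $I_R\setminus I_\rho$ are essentially disjoint and lie outside $I_\rho$. So \eqref{tail} gives
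\[
\int_{I_R\setminus I_\rho}|Qu_R-Qv_R|\dd x\le C|I_r|\int_{\R^d\setminus I_{\rho-r}}k\dd x.
\]
Letting $R\to\infty$ and then $\rho\to\infty$, we obtain $\int(Qu-Qv)=\int(u-v)$. By contraction this extends to all $u-v\in L^1$.

Finally we argue as in \cite{CrTa80}. If $0\le u-v\in L^1$, then $\|Qu-Qv\|_{L^1}\le\int(u-v)=\int(Qu-Qv)$, so $Qu\ge Qv$. The general case follows from the continuity of $Q$.
\end{proof}

For $0<t\le1$, let $\mathcal P_t$ be the set of probability measures $P$ on $\R^d$ such that
\begin{equation}\label{defP}
\int w(a+z)\,P(\mathrm dz)\le w(a)+6t\,k(a)\qquad\text{for all }a\in\R^d.
\end{equation}
For $\psi\in C_c^\infty(\R^d)$, define
\[
H\psi(y)=\sup_{0<t\le1}\ \sup_{P\in\mathcal P_t}\ \frac1t\int\big(\psi(y+z)-\psi(y)\big)\,P(\mathrm dz).
\]
The next lemma shows that the single function $w$ controls all test functions.

\begin{lemma}\label{lem:P}
There is $C$ such that, for all $0<t\le1$ and $P\in\mathcal P_t$,
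\begin{gather}
\int1\wedge|z|^2\,P(\mathrm dz)+\Big|\int_{|z|<1}z\,P(\mathrm dz)\Big|\le Ct,\label{P1}\\
P(B_1(x))\le Ct\,k(-x)\qquad\text{for }|x|\ge2.\label{P2}
\end{gather}
Consequently $H\psi$ is continuous and $|H\psi|\le C\|\psi\|_{C^2}$. If $\supp\psi\subset B_R$, then also $|H\psi|\le C_R\|\psi\|_{C^2}\,k$.
\end{lemma}

\begin{proof}
The function $g(a)=\int w(a+z)P(\mathrm dz)-w(a)$ has integral zero and satisfies $g\le6tk$. Hence $\|g\|_{L^1}\le12t\|k\|_{L^1}$. Its Fourier transform is $\hat w(\eta)\int(\e^{i\eta\cdot z}-1)P(\mathrm dz)$, and $|\hat w|$ has a positive lower bound on some ball $\{|\eta|\le r\}$. Therefore
\[
\Big|\int(\e^{i\eta\cdot z}-1)\,P(\mathrm dz)\Big|\le Ct\qquad\text{for }|\eta|\le r.
\]
The average of $1-\cos(\eta\cdot z)$ over this ball is at least $(1\wedge|z|^2)/C$. This bounds the first term in \eqref{P1}. The imaginary part then bounds the second, because $|\sin(\eta\cdot z)-\eta\cdot z\one_{|z|<1}|\le C(1\wedge|z|^2)$.

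By \eqref{defP}, \eqref{P1}, Taylor's formula and Lemma \ref{lem:smooth},
\begin{align*}
\int_{|z|\ge1}w(a+z)P(\mathrm dz)&\le6tk(a)+w(a)P(|z|\ge1)-\int_{|z|<1}\big(w(a+z)-w(a)\big)P(\mathrm dz)\\
&\le Ct\,k(a).
\end{align*}
Taking $a=-x$ gives \eqref{P2}, since $\inf_{B_1}w>0$.

The bound $|H\psi|\le C\|\psi\|_{C^2}$ follows from \eqref{P1}. Applied to $\tau_y\psi-\tau_{y'}\psi$, it gives the continuity, as $H$ is subadditive and commutes with translations. It also gives the last bound for $|y|\le R+2$, because $k$ is positive and continuous. For $|y|>R+2$, cover $B_R(-y)$ by $C_R$ unit balls centered in it and use \eqref{P2}.
\end{proof}

\begin{lemma}\label{lem:K}
Let $0<t\le1$ and $\psi\in C_c^\infty(B_R)$. If $v\le u$ and $u-v$ has compact support, then
\begin{equation}\label{K}
\langle\LL_tu-\LL_tv,\psi\rangle\le\int(u-v)\,H\psi\dd x.
\end{equation}
For arbitrary $u,v\in X$,
\begin{equation}\label{Lip}
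|\langle\LL_tu-\LL_tv,\psi\rangle|\le C_R\|\psi\|_{C^2}\int|u-v|\,k\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Partition $\R^d$ into equal cubes of diameter $\delta\le t$. Let $O_1,\dots,O_N$ be those for which $\alpha_j=\int_{O_j}(u-v)>0$, and let $y_j$ be their centers. Set $v_j=v+(u-v)\one_{O_1\cup\dots\cup O_j}$, so that $v_0=v$ and $v_N=u$. By Lemma \ref{lem:mass},
\[
P_j(\mathrm dz)=\alpha_j^{-1}(T_tv_j-T_tv_{j-1})(y_j+z)\dd z
\]
is a probability measure. By \eqref{W},
\[
\int w(a+z)\,P_j(\mathrm dz)\le\sup_{B_\delta(a)}(w+tk)\le w(a)+\e\,(\delta+t)\,k(a),
\]
so $P_j\in\mathcal P_t$. Summing over $j$, we obtain
\begin{align*}
\langle\LL_tu-\LL_tv,\psi\rangle&=\frac1t\sum_j\Big(\alpha_j\int\psi(y_j+z)\,P_j(\mathrm dz)-\int_{O_j}(u-v)\psi\dd x\Big)\\
&\le\sum_j\alpha_jH\psi(y_j)+\frac\delta t\,\|D\psi\|_\infty\|u-v\|_{L^1}.
\end{align*}
Letting $\delta\to0$ gives \eqref{K}. Applying it to $\pm\psi$ and using Lemma \ref{lem:P} gives \eqref{Lip} for the same $u$ and $v$. The support condition is removed by the continuity of $T_t$, and the ordering by comparing both $u$ and $v$ with $u\vee v$.
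\end{proof}

\subsection{Classification: Proof of Theorem \ref{thm:LK}}\label{sec:LK}

We begin with the main implication (I)$\implies$(III), which takes three steps.

\medskip
\noindent{\bf 1)} {\it A weak generator.} By \eqref{Lip}, $\LL_t0=0$ and separability, there is a sequence $h\to0$ along which
\[
\Lambda(u,\psi):=\lim\langle\LL_hu,\psi\rangle
\]
exists for all $u\in X$ and $\psi\in C_c^\infty(\R^d)$. The limit is linear in $\psi$, inherits \eqref{K} and \eqref{Lip}, and satisfies $\Lambda(\tau_yu,\tau_y\psi)=\Lambda(u,\psi)$. By additivity,
\begin{equation}\label{add}
\Lambda(u+v,\psi)=\Lambda(u,\psi)+\Lambda(v,\psi)
\end{equation}
when $u$ and $v$ have disjoint compact supports. By \eqref{Lip} and the inner regularity of Lebesgue measure, \eqref{add} holds whenever $uv=0$.

Fix $c\in[0,1]$. The set function $E\mapsto\Lambda(c\one_E,\psi)$ is additive and bounded by $C_R\|\psi\|_{C^2}\int_Ek$. It thus has a density $\lambda^c_\psi$, with $|\lambda^c_\psi|\le C_R\|\psi\|_{C^2}k$. Translation invariance gives $\tau_y\lambda^c_\psi=\lambda^c_{\tau_y\psi}$. Hence $\|\tau_y\lambda^c_\psi-\lambda^c_\psi\|_\infty\le C_\psi|y|$ for $|y|\le1$, and $\lambda^c_\psi$ has a Lipschitz representative. With this representative, define the linear functional $\ell^c(\psi)=\lambda^c_\psi(0)$. Then
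\begin{equation}\label{density}
\Lambda(c\one_E,\psi)=\int_E\ell^c(\tau_x\psi)\dd x.
\end{equation}

\noindent{\bf 2)} {\it The L\'evy operators.} Apply \eqref{K} to $c\one_{B_r}\le c'\one_{B_r}$, divide by $|B_r|$ and let $r\to0$. We get
\[
\ell^{c'}(\psi)-\ell^c(\psi)\le(c'-c)\,H\psi(0)\qquad\text{for }c<c'.
\]
In particular $c\mapsto\ell^c(\psi)$ is Lipschitz with constant $C\|\psi\|_{C^2}$. Outside a Borel null set of levels $\xi$, it is differentiable for all $\psi$ in a countable $C^2$-dense set, and hence for all $\psi$. Its derivative $\ell_\xi$ is linear and satisfies
\begin{equation}\label{ellH}
\ell_\xi(\psi)\le H\psi(0),\qquad\ell^c(\psi)=\int_0^c\ell_\xi(\psi)\dd\xi.
\end{equation}
If $\psi(0)=\max\psi$, then $H\psi(0)\le0$. By Theorem \ref{thm:courrege}, $\ell_\xi(\psi)=L_\xi\psi(0)-c_\xi\psi(0)$ for a triplet $(b(\xi),A(\xi),\mu_\xi)$ and some $c_\xi\ge0$. On the exceptional set we take the zero triplet.

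Let $\psi_R\in C_c^\infty(B_{2R})$ satisfy $\one_{B_R}\le\psi_R\le1$. For $R\ge3$, \eqref{ellH} and \eqref{P2} give
\[
c_\xi\le\ell_\xi(-\psi_R)\le\sup_{t}\sup_{P\in\mathcal P_t}\frac{P(|z|\ge R)}t\le C\int_{|x|\ge R-1}k\dd x.
\]
So $c_\xi=0$, and $L_\xi\psi\le H\psi$ everywhere, for all $\psi$.

Let us check \eqref{H2}. For $|x|\ge2$ we have $\mu_\xi(B_1(x))\le L_\xi\psi_1(-x)\le Ck(-x)$, and hence $\mu_\xi(|z|\ge3)\le C$. Evaluating $\ell_\xi$ on $|z|^2\psi_3$ bounds $2\tr A(\xi)+\int_{|z|<3}|z|^2\mu_\xi(\mathrm dz)$. Evaluating it on $\pm z_i\psi_3$ then bounds $b(\xi)$. Thus \eqref{H2} holds with $\kappa=Ck(-\,\cdot)$. The triplet is Borel in $\xi$, because $\int\psi\dd\mu_\xi=\ell_\xi(\psi)$ when $0\notin\supp\psi$, and because $b$ and $A$ are recovered from $\mu_\xi$ and the values of $\ell_\xi$ on $z_i\psi_3$ and $z_iz_j\psi_3$.

\medskip
\noindent{\bf 3)} {\it Identification of the semigroup.} By \eqref{add}, \eqref{density} and \eqref{ellH}, we have $\Lambda(u,\psi)=\langle\LL u,\psi\rangle$ when $u$ takes finitely many values. By continuity this holds for all $u\in X$. Together with \eqref{Lip}, it shows that $Q_h=T_h$ satisfies \eqref{consistent} along our sequence. These maps are order preserving by Lemma \ref{lem:mass}. Theorem \ref{thm:conv} now gives
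\[
T_tu_0=\lim_{h\to0}T_{h\lfloor t/h\rfloor}u_0=S_tu_0,
\]
which is (III).

\medskip
\noindent{\bf 4)} (III)$\implies$(I), (II), {\it and uniqueness.} By \eqref{comparison}, $S_t$ is order preserving and $\e^{Cs}\Psi$ is a weight. The orbits are continuous distributional solutions, so $(S_tu-u)/t\to\LL u$ in $\DD'$ for every $u$. By \eqref{defL}, $\LL(u+v)=\LL u+\LL v$ when $uv=0$, so $S_t$ is additive. The semigroup determines $\LL(c\one_E)$ for all $c$ and $E$, hence $\int_0^cL_\xi\psi\dd\xi$ for all $c$ and $\psi$. It therefore determines the triplets for a.e.\ $\xi$.

\medskip
\noindent{\bf 5)} (II)$\implies$(III). Let $v_h\to v$ in $X$ and $0\le s_h\le h$. Then
\[
T_{s_h}(v_h\one_{B_R})\le T_{s_h}v_h\le T_{s_h}\big(v_h\one_{B_R}+\one_{\R^d\setminus B_R}\big).
\]
By contraction and the continuity of orbits, both bounds tend to $v$ in $L^1(B_R)$. So $T_{s_h}v_h\to v$ in $X$, and therefore
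\[
\frac1h\langle T_hv_h-v_h,\psi\rangle=\frac1h\int_0^h\langle\LL T_sv_h,\psi\rangle\dd s\to\langle\LL v,\psi\rangle.
\]
Theorem \ref{thm:conv} with $Q_h=T_h$ gives $T_t=S_t$, for the same family $(L_\xi)$. \qed

\subsection{Local semigroups: Proofs of Theorem \ref{thm:local} and Corollary \ref{cor:kru}}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The implication (iv)$\implies$(iii) is Theorem \ref{thm:AEJ}(c), and (ii)$\implies$(i) is Remark \ref{rem:def}(a).

Assume (iii). Then $G_t$ is a dual by Theorem \ref{thm:AEJ}(b), and it remains to prove locality. Let $u=v$ on $B_{2r}(x_0)$, and let $\varphi_0\in C_c(B_r(x_0))$ with $0\le\varphi_0\le1$. For every unit vector $\eta$ and $\lambda>0$, the function
\[
1\wedge\exp\big(-\lambda(\eta\cdot(x-x_0)-r)+C(\lambda+\lambda^2)t\big)
\]
is a bounded viscosity supersolution of \eqref{HJB} lying above $\varphi_0$ at $t=0$. By comparison it lies above $G_t\varphi_0$. Given $x$ and $t\le1$, choose $\lambda=t^{-1/2}$ and $\eta$ in the direction of $x-x_0$. Then \eqref{star} gives
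\[
\int|T_tu-T_tv|\varphi_0\dd x\le C\int_{|x-x_0|\ge2r}\e^{-(|x-x_0|-r)/\sqrt t}\dd x=o(t).
\]
So $T_t$ is local and (ii) holds.

Assume (i). By Remark \ref{rem:def}(b) and Theorem \ref{thm:LK}, $T_t$ is the entropy solution semigroup of some equation \eqref{LK}. Outside $\overline{B_r}$, locality gives
\[
0=\LL\one_{B_r}=\int_0^1\mu_\xi\ast\one_{B_r}\dd\xi.
\]
As $r>0$ is arbitrary, $\mu_\xi=0$ for a.e.\ $\xi$. Put $F(u)=\int_0^ub(\xi)\dd\xi$. Then \eqref{H1} holds, and $T_t=S_t^{F,A}$ by Remark \ref{rem:CP}. This is (iv). The last assertions follow from Theorems \ref{thm:LK} and \ref{thm:AEJ}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kru}]
The ``if'' part is in \cite{Kru70}. Conversely, let $T_t$ have speed at most $c$. It is clearly local. Replacing $u$ by $v$ outside $B_{R+ct}$ does not change $T_tu$ on $B_R$. So the contraction property gives
\[
\int_{B_R}|T_tu-T_tv|\dd x\le\int_{B_{R+ct}}|u-v|\dd x,
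\]
and $\one_{|x|<1+cs}$ is a weight. By Theorem \ref{thm:local}, $T_t=S_t^{F,A}$.

In the proof of Lemma \ref{lem:K}, the measures $P_j$ are now supported in $\{|z|\le ct+\delta\}$. Hence \eqref{K}, and with it \eqref{ellH}, holds with $c\|D\psi\|_\infty$ in place of $H\psi$. That is, for a.e.\ $\xi$ and all $\psi$,
\[
F'(\xi)\cdot D\psi(0)+\tr\big(A(\xi)D^2\psi(0)\big)\le c\,\|D\psi\|_\infty.
\]
Replacing $\psi$ by $\varepsilon\psi(\cdot/\varepsilon)$ and letting $\varepsilon\to0$ shows that $A(\xi)=0$. The inequality then gives $|F'(\xi)|\le c$.
\end{proof}

\end{document}
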